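\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,total={6in,9in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\title{\sc Propagation reversal for bistable differential equations\\ on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fate of a localized seed for bistable reaction-diffusion equations on sparse Erd\H os--R\'enyi graphs and on random graphs with prescribed degrees. There is a sharp threshold for the detuning parameter, determined by the limiting Galton--Watson tree. On one side, the mass of the solution stays bounded for all time, uniformly in the number $n$ of vertices. On the other side, a sufficiently large seed of fixed radius invades a positive fraction of the graph in a time of order $\log n$. We identify the leading constant of this time outside a countable set of detuning parameters. For small detuning and increasing diffusion, a seed is first pinned, then invades, and finally retreats. This establishes on random networks the propagation reversal that was known for layer solutions on homogeneous and periodic trees. On random regular graphs the three outcomes are governed by the sign of the wave speed on the tree.
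\end{abstract}

\section{Introduction}

This paper concerns the bistable graph differential equation
\begin{equation}\label{eq:main}
\dot u_x=d\sum_{y\sim x}(u_y-u_x)+g(u_x;a),\qquad x\in G_n,
\end{equation}
on a sparse random graph $G_n$ with $n$ vertices. The leading example is the Erd\H os--R\'enyi graph with edge probability $\lambda/n$, $\lambda>1$, together with the cubic
\begin{equation}\label{eq:cubic}
g(u;a)=u(1-u)(u-a),\qquad a\in(0,1).
\end{equation}
We place the state $1$ on a ball of fixed radius around a random vertex and the state $0$ elsewhere, and we ask what becomes of this seed when $n$ is large. The answer involves an exponent $\alpha(a,d)\ge0$ and a threshold $a_c(d)$, both defined on the Galton--Watson tree that describes $G_n$ locally. It has three parts.
\begin{enumerate}[(i)]
\item For $a>a_c(d)$ the total mass stays bounded, uniformly in $n$ and $t$. For $a<a_c(d)$ a large seed in the giant component invades a positive fraction of the graph. For all but countably many such $a$, the time needed is $\log n/\alpha(a,d)$ to leading order (Theorem~\ref{thm:graph}).
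\item For every small $a$, invasion fails for small $d$, succeeds for intermediate $d$, and fails again for large $d$. In the last regime seeds of any radius retreat (Theorems~\ref{thm:reversal} and~\ref{thm:retreat}).
\item On random $(k+1)$-regular graphs we have $\alpha=\max\{c,0\}\log k$, where $c$ is the outward wave speed on the $k$-ary tree. The sign of $c$ decides between complete invasion, pinning and extinction (Theorem~\ref{thm:regular}).
\end{enumerate}

\paragraph{Propagation through trees}
On a $k$-ary tree, solutions that are constant on each layer satisfy
\begin{equation}\label{eq:lde}
\dot u_j=d\big(u_{j-1}-(k+1)u_j+ku_{j+1}\big)+g(u_j;a).
\end{equation}
For $k=1$, Keener \cite{Keener} proved that fronts are pinned when $d$ is small. Traveling fronts exist for all parameters by the theory of Mallet-Paret \cite{MP}. Hupkes, Juki\'c, Stehl\'ik and \v Sv\'igler \cite{HJSS} showed that for $k>1$ an increase of $d$ can reverse the direction of such a front. Subsequent papers treat the continuum regime \cite{HJ}, the McKean nonlinearity \cite{St} and periodic branching factors \cite{HSSY}. All of them rely on a reduction to a one-dimensional lattice. In \cite{HJSS} the state that spreads away from the root is $0$, and reversal occurs for $a\approx1$. We exchange the two states, so that it occurs for $a\approx0$.

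\paragraph{Propagation through random graphs}
A stated motivation of \cite{HJSS} is the expectation that propagation and pinning on Erd\H os--R\'enyi graphs can be inferred from trees. Random branching is also a motivation of \cite{HSSY}. Simulations and approximations support this expectation \cite{KKM,San}, as do the computations for the monostable equation in \cite{HH}. The rigorous blocking theory of \cite{MJ} concerns deterministic metric graphs. We know of no earlier proof of an invasion threshold, or of propagation reversal, for \eqref{eq:main} on sparse random graphs.

Local convergence to a tree does not settle the question. It controls bounded times, whereas invasion takes a time of order $\log n$. Moreover, a random tree has no layer solutions, and it cannot be replaced by the regular tree with the same mean branching (Proposition~\ref{prop:cubic}).

\paragraph{Threshold cascades}
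For binary threshold models the corresponding cascade condition is well understood \cite{Watts,Lelarge}. In those models a vertex of a tree is activated by its parent alone, so the active set is an ordinary branching process. In \eqref{eq:main} the children of a vertex can drain it or feed it. Their influence can travel towards the root over arbitrary distances, and it can restart a branch that had stalled. It is therefore not clear in advance that the solution cannot creep to infinity at a subexponential rate. Nor is it clear that growth on the tree survives the cycles of a finite graph. These are the two main points to be proved.

\paragraph{Comparison principle}
We trap \eqref{eq:main} between monotone automata with finitely many states, at the cost of an arbitrarily small change of $a$. This uses a shift in the spirit of Fife and McLeod \cite{FM}. Three arguments then deal with the feedback.

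First, we label each subtree by its final response to its parent, and show that unbounded growth is necessarily exponential. Such a response recursion was used for the zero-temperature random-field Ising model in \cite{DSS}. Second, every vertex changes its state boundedly often, so it is quiet on one of finitely many time scales. This lets us extract a finite pattern that copies itself at almost the full exponential rate, and such a pattern tolerates cycles. Third, a counting argument shows that removing a permanent source affects only boundedly many vertices. Hence an initial seed suffices.

\paragraph{Organization}
The results are stated in \S\ref{sec:main}. The automata are introduced in \S\ref{sec:cp} and analyzed on the tree in \S\ref{sec:tree}. We pass to finite graphs in \S\ref{sec:confined} and \S\ref{sec:invade}. The regimes of small and large $d$ occupy \S\ref{sec:small} and \S\ref{sec:large}. Regular graphs are treated in \S\ref{sec:regular} and the cubic in \S\ref{sec:cubic}.

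\section{Main results}\label{sec:main}

Throughout the paper the nonlinearity satisfies two conditions from \cite{HJSS}, both of which hold for \eqref{eq:cubic}.
\begin{itemize}
\item[(Hg)] We have $g\in C^1(\R\times[0,1])$. For $a\in(0,1)$, the function $g(\cdot;a)$ is positive on $(-\infty,0)\cup(a,1)$ and negative on $(0,a)\cup(1,\infty)$, and its three zeros are simple.
\item[(Hg1)] We have $\partial_ag(v;a)<0$ for $a,v\in(0,1)$.
\end{itemize}
The graph $G_n$ is uniformly distributed among the simple graphs with a given degree sequence $(D_x)_{x\le n}$. We always assume the following.
\begin{itemize}
\item[(HD)] The empirical degree distribution converges to a probability distribution $(p_j)$. We have $n^{-1}\sum_xD_x^2\to\sum_jj^2p_j\in(0,\infty)$ and $\max_xD_x\le n^{o(1)}$. The distribution $\nu_j=(j+1)p_{j+1}/\sum_iip_i$ has mean larger than one.
\end{itemize}
The largest component $\C_n$ then contains a positive fraction of the vertices \cite{BR}. We write \emph{whp} for ``with probability tending to one as $n\to\infty$''.

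The Erd\H os--R\'enyi graph with $\lambda>1$ is uniform given its degrees, and these satisfy (HD) in probability with $\nu=\mathrm{Poisson}(\lambda)$. The constants below depend on the degrees only through $(p_j)$. All our results therefore apply to this graph, by conditioning on the degrees and using the Skorokhod representation.

Let $o$ be a uniformly chosen vertex and $B_R$ the ball of radius $R$ around it. We write $u^R$ for the solution of \eqref{eq:main} that starts from the indicator function of $B_R$, and
\[
m_R(t)=\sum_{x\in G_n}u^R_x(t).
\]

\subsection{The invasion threshold}

Let $T$ be a Galton--Watson tree with offspring distribution $\nu$. We give its root a parent $*$, called the \emph{source}. Let $U^L$ solve \eqref{eq:main} on the generations $0,\dots,L$ with zero initial data, the value $1$ at the source and the value $0$ on generation $L+1$. This solution increases with $t$ and with $L$. We put $U=\lim_LU^L$ and define
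\begin{equation}\label{eq:alpha}
M(t)=\sum_{x\in T}U_x(t),\qquad
\alpha(a,d)=\limsup_{t\to\infty}\frac{\log\E M(t)}{t},\qquad
a_c(d)=\sup\{a\in(0,1):\alpha(a,d)>0\},
\end{equation}
with $\sup\emptyset=0$. The exponent $\alpha$ is nonnegative, and it is finite because $g(v;a)\le Cv$ on $[0,1]$. By (Hg1) it is nonincreasing in $a$. Its one-sided limits are written $\alpha(a^+,d)\le\alpha(a^-,d)$.

Our first result excludes an intermediate phase on the tree.

\begin{theorem}\label{thm:tree}
Pick $a\in(0,1)$ and $d>0$.
\begin{enumerate}[(i)]
\item If $a>a_c(d)$, then $\sup_tM(t)<\infty$ almost surely.
\item If $a<a_c(d)$, then $\alpha(a^+,d)>0$. For each $0<\gamma<\alpha(a^+,d)$ we have $\liminf_{t\to\infty}t^{-1}\log M(t)\ge\gamma$ with positive probability.
\end{enumerate}
\end{theorem}

The central result states that the same threshold and the same exponent govern the finite graph, where there is no source.

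\begin{theorem}\label{thm:graph}
Pick $a\in(0,1)$ and $d>0$.
\begin{enumerate}[(i)]
\item If $a>a_c(d)$, then for every $R$ we have
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\PP\Big(\sup_{t\ge0}m_R(t)>C\Big)=0.
\]
\item If $a<a_c(d)$ and $0<\gamma<\alpha(a^+,d)$, then there is $\rho>0$ such that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\PP\big(o\in\C_n\text{ and }m_R(t)<\rho n\text{ for some }t\ge\gamma^{-1}\log n\big)=0.
\]
\item If $\gamma>\alpha(a^-,d)$, then there is $\kappa>0$ such that, for every $R$, whp $m_R(t)\le n^{1-\kappa}$ for all $t\le\gamma^{-1}\log n$.
\end{enumerate}
\end{theorem}

The two one-sided limits agree for all but countably many $a$. When they do, (ii) and (iii) locate the invasion at time $\log n/\alpha(a,d)$ to leading order. The restriction $o\in\C_n$ is necessary, since the other components have $o(n)$ vertices.

\subsection{Propagation reversal}

\begin{theorem}\label{thm:reversal}
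We have $a_c(d)\to0$ both as $d\to0$ and as $d\to\infty$. There is $d_0>0$ such that $a_c$ is bounded away from zero on compact subsets of $(0,d_0)$.

In particular, for every sufficiently small $a>0$ there are $0<d_1<d_2<d_3<d_4$ such that $a>a_c(d)$ for $d<d_1$ and for $d>d_4$, while $a<a_c(d)$ for $d_2<d<d_3$.
\end{theorem}

The two non-invading regimes are of a different nature. For small $d$ the seed is pinned. Indeed, a seed vertex with $dD_xv<g(v;a)$ for some $v\in(a,1)$ never falls below $v$. For large $d$ the seed retreats. To state this, we write $\langle u\rangle$ for the average of $u$ over $\C_n$.

\begin{theorem}\label{thm:retreat}
Pick $a\in(0,1)$ and $0<\zeta<a/3$. For all sufficiently large $d$, whp there is a function $U^*:\C_n\to[0,1]$ with $\langle U^*\rangle\le\zeta$ and the following property. Every $[0,1]$-valued solution of \eqref{eq:main} with $\langle u(0)\rangle\le a-2\zeta$ satisfies
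\[
\limsup_{t\to\infty}u_x(t)\le U^*_x\qquad\text{for all }x\in\C_n.
\]
\end{theorem}

Markov's inequality now gives, for every $R$,
\[
\limsup_{n\to\infty}\PP\Big(o\in\C_n,\ \limsup_{t\to\infty}u^R_o(t)>\sqrt\zeta\Big)\le\sqrt\zeta .
\]
The lower bound on $d$ does not depend on $R$. The front thus typically retreats all the way to the center of the seed, however large the seed is. On Erd\H os--R\'enyi graphs some residue $U^*$ is unavoidable, because a vertex with sufficiently many pendant leaves and one further edge supports a positive stationary subsolution.

\subsection{Regular graphs}

Fix an integer $k\ge2$. By \cite[Thm.~2.1]{MP}, equation \eqref{eq:lde} has a solution
\[
u_j(t)=\Psi_a(j-c_at),\qquad \Psi_a(-\infty)=1,\qquad\Psi_a(+\infty)=0,
\]
with a nonincreasing profile. The speed $c_a$ is unique and continuous in $a$, and the profile is $C^1$ when $c_a\ne0$. In the notation of \cite{HJSS} we have $c_a=-c(a,kd,1/k)$, which equals $c(1-a,d,k)$ for the cubic.

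\begin{theorem}\label{thm:regular}
Let $G_n$ be the random $(k+1)$-regular graph. Then $\alpha(a,d)=\max\{c_a,0\}\log k$. Moreover, for every $\zeta>0$ and all sufficiently large $R$ the following claims hold.
\begin{enumerate}[(i)]
\item If $c_a>0$, then whp $u^R(t)\to1$ at every vertex. The first time at which $\min_xu^R_x$ exceeds $a$ is whp within a factor $1\pm\zeta$ of $\log n/(c_a\log k)$.
\item If the speed vanishes in a neighborhood of $a$, then $\sup_tm_R(t)$ is tight and $u^R_o(t)>a$ for all $t$.
\item If $c_a<0$, then whp $u^R(t)\to0$ at every vertex.
\end{enumerate}
\end{theorem}

\subsection{Cubic nonlinearity}

For small $d$ the threshold depends on $\nu$ through the integer
\[
k_*=\min\Big\{k:\sum_{j\le k}j\nu_j>1\Big\}.
\]

\begin{proposition}\label{prop:cubic}
For the cubic \eqref{eq:cubic} we have $a_c(d)=2\sqrt d-k_*d+o(d)$ as $d\to0$.
\end{proposition}

The $k$-ary tree has $k_*=k$. The Erd\H os--R\'enyi graph has $k_*=3$ for $\lambda=2$ and $k_*=4$ for $\lambda=5$. Replacing it by the tree with the same mean branching can therefore misplace the threshold in either direction.

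We make no claim about the case $a=a_c(d)$ or about the exact value of the invaded fraction. We also do not claim that the values of $d$ with $a<a_c(d)$ form a single interval.

\section{Comparison principles}\label{sec:cp}

We write $F^a_x(u)$ for the right-hand side of \eqref{eq:main}, counting edges with multiplicity. We use the standard comparison principle for Lipschitz sub- and supersolutions on finite multigraphs, possibly with prescribed values at some vertices. All solutions take values in $[0,1]$.

\begin{lemma}\label{lem:shift}
Let $0<b<a<1$. For every sufficiently small $\eps>0$ there is $\mu>0$ such that
\[
g(v+\eps;a)\le g(v;b)-\mu\qquad\text{for all }v\in[-\eps,1].
\]
\end{lemma}

\begin{proof}
By compactness it suffices to show $g(v+\eps;a)<g(v;b)$. For $v<0$ this follows from the signs in (Hg). Choose $r>0$ so that $g(\cdot;a)$ is strictly decreasing within distance $2r$ of $0$ and $1$, and let $\eps<r$. On $[0,r]\cup[1-r,1]$ we have $g(v+\eps;a)<g(v;a)\le g(v;b)$. On $[r,1-r]$ the inequality follows from (Hg1) once $\eps$ is small.
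\end{proof}

\begin{lemma}\label{lem:mass}
Let $0<\eps<a$. There is $C=C(\eps,a,d)$ such that every solution on a finite multigraph, and also every $u=U^L$, satisfies
\[
\sum_xu_x(t)\le\sum_xu_x(0)+C\Big(1+\sup_{s\le t}\#\{x:u_x(s)>\eps\}\Big).
\]
\end{lemma}

\begin{proof}
There are $C_1,C_2>0$ with $g(v;a)\le-C_1v+C_2\mathbf 1_{v>\eps}$ on $[0,1]$. The diffusion terms add up to at most $d$. Sum the equation over $x$ and integrate.
\end{proof}

\paragraph{The automaton}
Fix $0<b<a<1$ and $d>0$. Take $\eps\in(0,a)$ and $\mu$ from Lemma~\ref{lem:shift}, and put $\eta=\mu/3$. Choose an integer $K$ so large that
\begin{equation}\label{eq:K}
\eps':=\eps-1/K>0,\qquad d/K+g(\eps';a)\le0.
\end{equation}
Vertices of degree larger than $K+1$ are called \emph{hubs}. Put $\Lambda=2d(K+1)+\max_{[0,1]}|g'(\cdot;b)|$. Choose $h>0$ and an integer $J$ with
\[
h\Lambda\le1,\qquad h\Lambda^2\le\eta,\qquad\delta:=1/J\le h\eta.
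\]
The \emph{$(b,a)$-automaton} acts on configurations with values in $I=\{0,\delta,\dots,1\}$. Hubs stay at zero, and a source keeps its value. Every other vertex is updated by
\begin{equation}\label{eq:auto}
w^{i+1}_x=\max\Big\{w^i_x,\ \big\lfloor w^i_x+h\big(F^b_x(w^i)-\eta\big)\big\rfloor\Big\},
\end{equation}
where $\lfloor\cdot\rfloor$ rounds down to $\delta\mathbb Z$. Since $h\Lambda\le1$, this rule preserves order and keeps the values in $I$. Values never decrease. A vertex is \emph{active} if its value is positive, and it can only become active if it has an active neighbor.

Let $w(t)$ be the piecewise linear interpolation with $w(ih)=w^i$. At a vertex that is not a hub, $F^b_x$ is $\Lambda$-Lipschitz in the supremum norm and bounded by $\Lambda$. It therefore varies by at most $h\Lambda^2\le\eta$ during a step. Rounding costs at most $h\eta$. At such a vertex we obtain
\begin{equation}\label{eq:consistent}
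\dot w_x\ge F^b_x(w)-\mu\quad\text{always},\qquad
\dot w_x\le F^b_x(w)\quad\text{during any step in which $x$ moves}.
\end{equation}

\begin{lemma}\label{lem:lower}
If $F^b_x(w^0)\ge0$ at every vertex other than a source, then $w(t)$ is a subsolution for the parameter $b$.
\end{lemma}

\begin{proof}
The inequality $F^b_x(w)\ge0$ persists. While $x$ moves it follows from \eqref{eq:consistent}, and while $x$ rests its neighbors can only increase. In both cases $\dot w_x\le F^b_x(w)$.
\end{proof}

Now run the automaton on $T$ from zero with source value $1$. For $i\le\infty$, let $A_i$ be the set of vertices of $T$ that are active after $i$ steps, and put $N_i=|A_i|$. Let $W_i$ consist of the root and all children of vertices in $A_i$. Then $A_i\subset W_i$ and $|W_i|\le1+KN_i$. The tree formed by $W_i$ and all children of its vertices is called an \emph{$i$-piece}. It determines the first $i$ steps of the automaton.

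\begin{lemma}\label{lem:upper}
Let $u$ solve \eqref{eq:main} with parameter $a$ on a finite multigraph, and let $u(0)\le\eps'$ outside a set $S$. Suppose that each edge leaving $S$ is the source edge of an $i$-piece whose set $W_i$ meets no further edges of the graph. Suppose also that these pieces are disjoint from $S$ and from each other. Then for $0\le t\le ih$ we have $u(t)\le\eps'$ outside $S$ and the sets $W_i$.

Likewise, on $T$ we have $U_x(t)\le\eps$ for $x\notin A_i$ and $0\le t\le ih$.
\end{lemma}

\begin{proof}
Put $\bar u=1$ on $S$. On each set $W_i$ put $\bar u=w+\eps$, where $w$ is the automaton on that piece. Put $\bar u=\eps'$ elsewhere. We check that $\bar u$ is a supersolution outside $S$.

If $x\in W_i$ is not a hub, then $\bar u\le w+\eps$ at its neighbors. Lemma~\ref{lem:shift} and \eqref{eq:consistent} give $F^a_x(\bar u)\le F^b_x(w)-\mu\le\dot w_x$.

If $x\in W_i$ is a hub, then $\bar u_x=\eps$. Its parent has value at most $1+\eps$, and it has more than $K$ children with value $\eps-1/K$. Hence $F^a_x(\bar u)\le d(1-1)+g(\eps;a)\le0$.

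Any other vertex has at most one neighbor whose value differs from $\eps'$. That neighbor is an inactive member of some $W_i$ and has value $\eps$. Hence $F^a_x(\bar u)\le0$ by \eqref{eq:K}.

The same function with $S=\{*\}$ dominates every $U^L$.
\end{proof}

We define the exponent of the automaton by
\[
\beta=\limsup_{i\to\infty}\frac{\log(1+\E N_i)}{ih}.
\]
Indicating the detuning parameter by a superscript, we obtain the following from Lemmas~\ref{lem:mass}--\ref{lem:upper}.

\begin{corollary}\label{cor:sandwich}
We have $\delta N_i\le M^b(ih)$ and $M^a(ih)\le C(1+N_i)$, with $C$ independent of $i$ and $T$. In particular $\alpha(a,d)\le\beta\le\alpha(b,d)$.
\end{corollary}

The last lemma of this section removes the source.

\begin{lemma}\label{lem:release}
Run the automaton on $T$ from zero with source value $1$ for finitely many steps, keeping an arbitrary set of vertices frozen at zero. Call the result $w$. Then there is a configuration $w'\le w$ that differs from $w$ at no more than $C_0=dJ/\eta$ vertices of $T$, and that satisfies $F^b_x(w')\ge0$ for all $x\in T$ when the source value is $0$.
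\end{lemma}

\begin{proof}
Set the source to zero. As long as some vertex has $F^b_x<0$, lower one such vertex by $\delta$. Its value is necessarily positive, so the process ends in a configuration $w'\ge0$ with $F^b(w')\ge0$. A \emph{cell} is a pair $(x,v)$ with $x\in T$, $v\in I$ and $w'_x<v\le w_x$. Each cell was created in one step of the automaton and removed in one lowering step.

Fix a cell. Let $w^{\rm up}$ be the configuration just before its creation, and $w^{\rm down}$ the one just before its removal. We have $0<v-w^{\rm up}_x\le h(F^b_x(w^{\rm up})-\eta)$. Since $h\Lambda\le1$, this gives
\[
d\sum_{y\sim x}(w^{\rm up}_y-v)+g(v;b)\ge F^b_x(w^{\rm up})-\Lambda(v-w^{\rm up}_x)\ge\eta .
\]
The left-hand side is negative when $w^{\rm up}$ is replaced by $w^{\rm down}$. Therefore
\begin{equation}\label{eq:cell}
\eta<d\sum_{y\sim x}\big(w^{\rm up}_y-w^{\rm down}_y\big).
\end{equation}
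For $y\ne*$, the number $(w^{\rm up}_y-w'_y)/\delta$ is at most the number of cells at $y$ that were created strictly before $(x,v)$. The number $(w^{\rm down}_y-w'_y)/\delta$ equals the number of cells at $y$ that were removed after $(x,v)$.

Sum \eqref{eq:cell} over all cells. A pair of cells at adjacent vertices is counted at most once with a positive sign and exactly once with a negative sign. The source contributes $d$ for each of the at most $J$ cells at the root. Hence there are at most $dJ/\eta$ cells.
\end{proof}

\section{Growth on the tree}\label{sec:tree}

In this section we fix a $(b,a)$-automaton. Descendants of hubs play no role, so we delete them. Each vertex then has one of finitely many \emph{kinds}: it is a hub, or it has $j\in\{0,\dots,K\}$ children. We write $x^-$ for the parent of $x$, $|x|$ for its generation and $T_x$ for its subtree. We write $T|_L$ for the record of the kinds in generations $0,\dots,L-1$. When the automaton starts from zero, its first $L$ steps depend only on $T|_L$.

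\subsection{Survival implies exponential growth}

Start from zero with source value $s\in I$. The root eventually settles at a value $\psi_T(s)$. We call $\psi_T:I\to I$ the \emph{response} of $T$. The \emph{delay} $\Delta_T<\infty$ is the least number of steps after which the root has settled for every $s$. Two facts follow from monotonicity.
\begin{itemize}
\item[(R1)] Let $s_x$ be the final value of $x^-$. The final configuration on $T_x$ is the one obtained on $T_x$ alone with source value $s_x$. Moreover, $x$ settles at most $\Delta_{T_x}$ steps after $x^-$.
\item[(R2)] The value $\psi_T(s)$ is the least $v\in I$ at which the root does not move when the source has value $s$ and each child $y$ has value $\psi_{T_y}(v)$. Hence $\psi_T$ is a nondecreasing function of the responses of the children.
\end{itemize}
For (R1), note that $x^-$ never exceeds $s_x$ and reaches it in finite time. For (R2), the final value of the root is such a $v$ by (R1). Conversely, any such $v$, together with the final configurations of the subtrees with source value $v$, is a fixed point of \eqref{eq:auto}. It therefore bounds the automaton from above.

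A \emph{type} is a pair $\tau=(s,\psi)$ with $s\in I$ and $\PP(\psi_T=\psi)>0$. There are finitely many types. Let $\PP_\tau$ be the law of the automaton with source value $s$, conditioned on $\psi_T=\psi$. Let $\theta(\tau)$ be the $\PP_\tau$-probability of \emph{survival}, meaning that infinitely many vertices become active.

\begin{lemma}\label{lem:barrier}
Either $\beta>0$, or $\theta(\tau)<1$ for every type $\tau$.
\end{lemma}

\begin{proof}
If hubs have positive probability, let $T^\flat$ be a single hub. Otherwise let $T^\flat$ be the $k$-ary tree, where $k\le K$ is the largest possible number of children. We claim that either $\beta>0$, or the automaton does not survive on $T^\flat$ and $\psi_{T^\flat}\le\psi_T$ for every realization of $T$. This is clear for a hub.

On the $k$-ary tree the configuration is a function $r_j$ of the generation. Suppose that $r_0$ never exceeds the source value $s$. Induction on the steps gives $s\ge r_0\ge r_1\ge\cdots$. Removing children can only increase $F^b$ at such a configuration. Hence $r_{|x|}$ is a lower bound for the automaton on every realization of $T$. This applies in particular to $s=1$.

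If the automaton survives on $T^\flat$ for $s=1$, then by (R1) generation $j$ is active after $(j+1)\Delta_{T^\flat}$ steps. The same then holds on $T$. Since $\nu$ has mean larger than one, $\beta>0$. If it does not survive, then $\psi_{T^\flat}(s)<s$ for all $s>0$, because otherwise every generation would reach $s$. The lower bound then applies to every $s$, which proves the claim.

Assume the second alternative of the claim, and fix a type $(s,\psi)$. Choose $L$ and $\mathfrak t$ such that the event $\{T|_L=\mathfrak t,\ \psi_T=\psi,\ \Delta_T\le L\}$ has positive probability. Form $T'$ by placing a copy of $T^\flat$ at each vertex in generation $L$ of $\mathfrak t$. The first $L$ steps show that $\psi_{T'}\ge\psi$, and (R2) shows that $\psi_{T'}\le\psi$. By (R1), only finitely many vertices of $T'$ become active. Every tree that agrees with $T'$ up to a sufficiently late generation therefore has the same evolution for all source values. Such trees have positive probability, so $\theta(s,\psi)<1$.
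\end{proof}

\begin{proposition}\label{prop:exp}
If $\PP(N_\infty=\infty)>0$, then $\beta>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:barrier} we may assume that $\theta_1:=\max_\tau\theta(\tau)<1$. Call a type \emph{viable} if $\theta(\tau)>0$, and let $\theta_0$ be the smallest positive value of $\theta$. Give each vertex the type $\tau_x=(s_x,\psi_{T_x})$. Let $Z_L$ be the number of viable vertices in generation $L$.

Let $\mathcal F_L$ be generated by $T|_L$ and the responses of the subtrees rooted in generation $L$. By (R1) and (R2) this is a filtration, and $\mathcal F_L$ determines the types in generations $0,\dots,L$. Given $\mathcal F_L$, the subtrees rooted in generation $L$ are independent with laws $\PP_{\tau_x}$. Consequently
\[
\PP_\tau(\text{no survival}\mid\mathcal F_L)\ge(1-\theta_1)^{Z_L}.
\]
By L\'evy's zero-one law, $Z_L\to\infty$ almost surely on the event of survival.

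Choose $Z$ with $\PP(\mathrm{Bin}(Z,\theta_0/8)\ge2)\ge1/2$. Then choose $L$, and finally $\Delta$, such that for every viable $\tau$
\[
\PP_\tau(Z_L\ge Z)\ge\theta_0/2,\qquad\PP_\tau\Big(\max_{|x|<L}\Delta_{T_x}>\Delta\Big)\le\theta_0/8.
\]
We use a recursion familiar from the search for binary subtrees \cite{PD}. Let $E_0$ be the sure event. Let $E_{j+1}$ be the event that $\Delta_{T_x}\le\Delta$ for all $|x|<L$, and that at least two viable vertices $x$ in generation $L$ have a subtree that satisfies $E_j$ with source value $s_x$. If $\PP_\tau(E_j)\ge\theta_0/8$ for all viable $\tau$, then conditioning on $\mathcal F_L$ gives
\[
\PP_\tau(E_{j+1})\ge\tfrac12\cdot\tfrac{\theta_0}2-\tfrac{\theta_0}8=\tfrac{\theta_0}8 .
\]
This bound therefore holds for all $j$. On $E_j$ there are $2^j$ viable vertices in generation $jL$ whose parents have settled after $jL\Delta$ steps. These parents are active, so $N_{jL\Delta}\ge2^j/K$. By assumption the root is viable with positive probability. Hence $\beta>0$.
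\end{proof}

\subsection{Self-replicating patterns}

A \emph{pattern} $\pi$ of depth $\ell\ge0$ consists of a positive source value, a possible value of $T|_\ell$, and values in $I$ on the generations $0,\dots,\ell-1$ that vanish at hubs. There are finitely many patterns of each depth. Under $\PP_\pi$ we place independent Galton--Watson trees with value zero at the vertices of generation $\ell$, and run the automaton. The original process corresponds to the pattern $\pi_0$ of depth $0$ with source value $1$.

The \emph{birth step} $t_x\le\infty$ is the first step at which $x^-$ is active. Suppose that $|x|\ge\ell$ and $t_x<\infty$. The evolution up to step $t_x$ does not depend on $T_x$, and birth steps increase strictly along every line of descent from $x$. The evolution up to step $t_x+\ell'$ depends on $T_x$ only through $T_x|_{\ell'}$. At that step, the value of $x^-$ and the configuration on $T_x$ form a pattern of depth $\ell'$. We denote it by $\pi_{x,\ell'}$.

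Fix $q\in(0,1)$ and put $Q=\sum_xq^{t_x}$. Call $\pi$ \emph{fertile} if $\E_\pi Q=\infty$.

\begin{lemma}\label{lem:fertile}
There is a finite set $\Pi$ of fertile patterns such that every fertile pattern $\pi$, of any depth $\ell$, satisfies
\[
\E_\pi\sum_{|x|\ge\ell}q^{t_x}\,\mathbf 1\{\pi_{x,\ell'}\in\Pi\text{ for some }\ell'\}=\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N_i$ be the number of vertices with birth step at most $i$. We have $q^i\mathcal N_i=\sum_xq^i\mathbf 1\{t_x\le i\}$, and this sum is dominated term by term by $Q$. If $\pi'$ is not fertile, dominated convergence gives $q^i\E_{\pi'}\mathcal N_i\to0$. We can thus choose $0=\ell_0<\ell_1<\dots<\ell_J$ successively so that
\begin{equation}\label{eq:scales}
Kq^{\ell_{j+1}}\E_{\pi'}\mathcal N_{\ell_{j+1}}\le\frac1{2J}\qquad\text{for every non-fertile $\pi'$ of depth $\ell_j$}.
\end{equation}
Let $\Pi$ consist of the fertile patterns of depths $\ell_0,\dots,\ell_{J-1}$.

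Consider a vertex with $|x|\ge\ell$ and $t_x<\infty$. After step $t_x$ its parent changes value at most $J-1$ times. The parent is therefore constant on at least one of the $J$ windows $[t_x+\ell_j,t_x+\ell_{j+1}]$, $0\le j<J$. Let $j(x)$ be the first such index. Call $x$ \emph{marked} if $\pi_{x,\ell_{j(x)}}$ is fertile. The \emph{successors} of $x$ are its descendants $y$ with
\[
t_{y^-}<t_x+\ell_{j(x)+1}\le t_y<\infty .
\]
Their number is bounded by a constant. The \emph{checkpoints} are the vertices of generation $\ell$ with a finite birth step, their successors, the successors of those, and so on. Whether $x$ is a checkpoint is decided by the evolution up to step $t_x$, so it does not depend on $T_x$.

If $j(x)=j$, then during window $j$ the automaton on $T_x$ evolves exactly as the pattern $\pi_{x,\ell_j}$ does with its constant source. The number of successors is then at most $K$ times the quantity $\mathcal N_{\ell_{j+1}}$ for that evolution. Condition on the tree outside $T_x$ and on $T_x|_{\ell_j}$. This determines $\pi_{x,\ell_j}$ and leaves the rest of $T_x$ unconditioned. Applying \eqref{eq:scales} and summing over $j$, we find
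\begin{equation}\label{eq:contract}
\E_\pi\Big[\mathbf 1\{x\text{ unmarked}\}\sum_{y\text{ successor of }x}q^{t_y}\ \Big|\ T\text{ outside }T_x\Big]\le\tfrac12q^{t_x}.
\end{equation}

Let $\Sigma_i<\infty$ be the expected sum of $q^{t_x}$ over the checkpoints with $t_x\le i$. Let $\Sigma^{\rm m}$ be the expected sum over all marked checkpoints. Every checkpoint beyond generation $\ell$ is the successor of one that was born earlier. Hence \eqref{eq:contract} gives
\[
\Sigma_i\le C+\tfrac12\Sigma_i+C\Sigma^{\rm m},
\]
with $C$ independent of $i$.

Finally, let $|z|\ge\ell$ and $t_z<\infty$, and let $x$ be the last checkpoint on the path from the root to $z$. Then $t_x\le t_z<t_x+\ell_J$, so $z$ lies fewer than $\ell_J$ generations after $x$. It follows that $\E_\pi Q\le C(1+\sup_i\Sigma_i)$. Since $\pi$ is fertile, we conclude that $\Sigma^{\rm m}=\infty$.
\end{proof}

We say that $\pi$ \emph{produces} $\pi'$ in $i$ steps with mean $\chi$ if the following holds under $\PP_\pi$. There is a rule that reveals the kinds of a bounded number of further vertices, one at a time and parents before children. It ends with a set $\mathcal X$ of vertices from a single generation, with $\E_\pi|\mathcal X|=\chi$, such that each $x\in\mathcal X$ has two properties.
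\begin{enumerate}[(a)]
\item The revealed part of $T_x$ is exactly the tree of $\pi'$.
\item After $i$ steps of the automaton with the unrevealed vertices frozen at zero, the values at $x^-$ and on $T_x$ are at least those of $\pi'$.
\end{enumerate}
We call the elements of $\mathcal X$ \emph{copies} of $\pi'$. Their unrevealed parts are independent Galton--Watson trees, and values never decrease. Productions can therefore be composed by applying a second rule to every copy. The numbers of steps add and the means multiply.

\begin{proposition}\label{prop:replicate}
Let $0<\gamma<\beta$. There is a pattern $\pi_*$ that produces itself in $i_*\ge1$ steps with a mean $\chi>e^{\gamma hi_*}$, and that is produced by $\pi_0$ with a positive mean.
\end{proposition}

\begin{proof}
Pick $\gamma<\gamma'<\beta$ and put $q=e^{-\gamma'h}$. Since $Q\ge q^iN_i$ for every $i$, the pattern $\pi_0$ is fertile.

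Let $\pi$ be any fertile pattern, of depth $\ell$. For $\pi'\in\Pi$ of depth $\ell'$ and $r\ge\ell$, let $\chi(i,r,\pi')$ be the expected number of vertices $x$ in generation $r$ with $t_x+\ell'=i$ and $\pi_{x,\ell'}=\pi'$. This number vanishes for $r>\ell+i$. If it were at most $e^{\gamma hi}$ whenever $i\ge1$, the expectation in Lemma~\ref{lem:fertile} would be finite. Hence $\chi(i,r,\pi')>e^{\gamma hi}$ for some $i\ge1$, some $r$ and some $\pi'\in\Pi$.

Reveal the kinds of the vertices that are born before step $i$. No other vertex beyond the initial pattern moves during the first $i$ steps. Then reveal $T_x|_{\ell'}$ for every $x$ in generation $r$ with $t_x=i-\ell'$. The later generations of these subtrees are born at step $i$ or afterwards, so they are still unrevealed. Thus $\pi$ produces $\pi'$ in $i$ steps with a mean larger than $e^{\gamma hi}$.

Starting from $\pi_0$, repeat this construction until a pattern $\pi_*$ of the finite set $\Pi$ recurs. Composing the productions along the resulting cycle completes the proof.
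\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For (i), pick $b\in(a_c(d),a)$. The $(b,a)$-automaton has $\beta\le\alpha(b,d)=0$. Proposition~\ref{prop:exp} gives $N_\infty<\infty$ almost surely, and Corollary~\ref{cor:sandwich} bounds $M$.

For (ii), the inequality $\alpha(a^+,d)>0$ follows from the definition of $a_c$. Pick $a'>a$ with $\alpha(a',d)>\gamma$. The $(a,a')$-automaton has $\beta>\gamma$. Successive copies of $\pi_*$ form a Galton--Watson process with bounded offspring and mean $\chi>e^{\gamma hi_*}$. With positive probability its $j$-th generation has size of order $\chi^j$. The parent of each copy is active, and it is shared by at most $K$ copies. The claim follows from $M(ih)\ge\delta N_i$.
\end{proof}

\section{Confined solutions}\label{sec:confined}

From now on we generate the graph by the configuration model. Each vertex $x$ receives $D_x$ half-edges, and these are paired uniformly at random. Conditioned on being simple, the resulting multigraph is $G_n$. Under (HD) the probability of being simple is bounded away from zero \cite{Janson}. It therefore suffices to prove that the exceptional events in our theorems have small probability for the multigraph.

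We reveal the pairing one half-edge at a time. A vertex is \emph{seen} once the exploration has reached it, and an unpaired half-edge of a seen vertex is \emph{open}. An exploration from $o$ with a bounded number of pairings can be coupled whp with the same exploration of the \emph{limiting tree} \cite[\S2]{BR}. In this tree the root has $j$ children with probability $p_j$, and all other vertices have offspring distribution $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:graph}(i)]
Pick $b\in(a_c(d),a)$. As above, the $(b,a)$-automaton has $N_\infty<\infty$ almost surely. In the limiting tree, the $\infty$-pieces attached to $B_R$ are therefore all finite. With probability arbitrarily close to one, they lie in a ball of bounded radius and bounded size. Couple this ball with the graph. Lemma~\ref{lem:upper} with $S=B_R$ and $i=\infty$ bounds the number of vertices at which $u^R$ ever exceeds $\eps'$. Lemma~\ref{lem:mass} then bounds the mass.
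\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}(iii)]
Pick $b<a$ and $\gamma'$ with $\alpha(b,d)<\gamma'<\gamma$. The $(b,a)$-automaton has $\beta<\gamma'$. Choose $\kappa>0$ with $2\kappa<1-\gamma'/\gamma$, and let $i$ be a large fixed integer. We explore the graph in rounds, each of which accounts for a time interval of length $ih$.

At the start of a round, $S$ is the set of seen vertices and $u^R\le\eps'$ outside $S$. In the first round $S=B_R$. An \emph{attempt} picks an open half-edge of $S$ and reveals the $i$-piece behind it. If a pairing ends at a vertex that has already been seen, the attempt is aborted. In that case we add to $S$ the unfinished piece, and also the finished piece that was hit, if there is one. The round ends when $S$ has no open half-edges. Lemma~\ref{lem:upper} then applies to $S$ and the remaining pieces. Hence $u^R\le\eps'$ at all unseen vertices throughout the time interval of the round. We halt the whole procedure if the total number of attempts reaches $n^{1-2\kappa}$.

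The set $W_i$ has bounded size, so an attempt sees at most $H=n^{o(1)}$ half-edges. The ball $B_R$ also has at most $n^{o(1)}$ half-edges. Each attempt is therefore aborted with conditional probability at most $n^{-2\kappa+o(1)}$.

Let $X$ be the number of open half-edges at the start of a round, and $Y$ the number of attempts in that round. Each attempt uses an open half-edge of $S$, and each aborted attempt adds at most $2H$ of them. Thus $\E Y\le\E X+o(1)\E Y$, and $\E Y\le2\E X$ for large $n$.

Given the past, the degree of a newly seen vertex has mean at most a constant $\bar D$, by (HD). Its kind has asymptotically the same distribution as in $T$. An attempt therefore reveals on average at most $1+K\E N_i+o(1)$ vertices of $W_i$. Their total degree has mean at most $\bar D$ times this number, and the total degree of their children has mean at most $\bar D^2$ times it. A finished piece thus has on average at most $C_1(1+\E N_i)$ half-edges, with $C_1$ independent of $i$. At the end of the round all open half-edges lie in finished pieces. Their number $X'$ satisfies
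\[
\E X'\le2C_1(1+\E N_i)\,\E X\le e^{\gamma'ih}\,\E X,
\]
provided that $i$ was chosen large enough.

We need $\lceil\log n/(\gamma ih)\rceil$ rounds. The expected total number of attempts is at most $n^{\gamma'/\gamma+o(1)}$, so whp the procedure is not halted. Up to time $\gamma^{-1}\log n$, the solution then exceeds $\eps'$ at no more than $n^{1-2\kappa+o(1)}$ vertices. Lemma~\ref{lem:mass} completes the proof.
\end{proof}

\section{Invading solutions}\label{sec:invade}

Let $0<\gamma<\alpha(a^+,d)$. Pick $a'>a$ and $\gamma'$ with $\gamma<\gamma'<\alpha(a',d)$. We run the $(a,a')$-automaton on the whole multigraph. Let $\pi_*$, $i_*$ and $\chi$ be given by Proposition~\ref{prop:replicate} for the rate $\gamma'$, and put $\chi'=e^{\gamma'hi_*}\in(1,\chi)$.

In the multigraph, revealing the kind of a tree vertex means pairing the half-edge that leads to it. A \emph{copy} of $\pi_*$ is a revealed subtree, attached to a seen parent, that reproduces the tree of $\pi_*$. The half-edges leading to its unrevealed vertices must still be open. The copy is \emph{live} at step $i$ if the values on the subtree and at the parent are at least those of $\pi_*$.

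Suppose that we apply the production rule to a live copy and meet only unseen vertices. The automaton on the graph then dominates the one on the tree, because the degrees agree and all values are nonnegative. The new copies are therefore live $i_*$ steps later.

\begin{lemma}\label{lem:grow}
There is $\rho>0$ such that for each $\zeta>0$ there is $Y_0$ with the following property. Suppose that an exploration has seen $o(n)$ vertices and has determined an initial configuration $w^0$ together with $Y_0$ disjoint copies of $\pi_*$ that are live at step $0$. Then for large $n$, with conditional probability at least $1-\zeta$,
\[
\sum_xw_x(\gamma^{-1}\log n)\ge\rho n .
\]
\end{lemma}

\begin{proof}
Let $H\ge1$ bound both the number of pairings and the number of copies in one application of the rule. Fix a small $\xi>0$. By (HD) and the Cauchy--Schwarz inequality, any $\rho_1n$ vertices carry $O(\sqrt{\rho_1}\,n)$ half-edges. Choose $\rho_1$ small and suppose that at most $\rho_1n$ vertices have been seen. A pairing then ends at an unseen vertex of any given kind with probability at least $1-\xi$ times the probability of that kind in $T$.

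We can therefore toss an independent coin at each pairing. With probability $1-\xi$ the pairing ends at an unseen vertex whose kind is distributed exactly as in $T$. With probability $\xi$ we declare a \emph{failure}. A failure ends the current application of the rule, which then yields nothing. It also uses at most one open half-edge of another copy, which we discard.

In round $j$ we start with $Y_j$ copies that are live at step $ji_*$. We apply the rule to each one that has not been discarded in the meantime. A discarded copy costs at most $H$ copies in the next round. Consequently $Y_{j+1}$ is bounded below by a sum of $Y_j$ independent copies of the variable
\[
|\mathcal X|\,\mathbf 1\{\text{no failure}\}-H\,\mathbf 1\{\text{failure}\}.
\]
This variable is bounded. Its mean is at least $\chi-2H^2\xi$, which exceeds $\chi'$ if $\xi$ is small. Hoeffding's inequality gives a constant $c_1>0$ with
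\[
\PP(Y_{j+1}<\chi'Y_j\mid\text{past})\le e^{-c_1Y_j}.
\]

We stop as soon as $Y_{j+1}<\chi'Y_j$, or as soon as there are $\rho_2n$ copies. Up to then, the rule has been applied at most $\rho_2n\chi'/(\chi'-1)$ times. For small $\rho_2$ the number of seen vertices therefore stays below $\rho_1n$. The probability of stopping for the first reason is at most $\sum_j\exp(-c_1Y_0(\chi')^j)$, which is less than $\zeta$ for large $Y_0$.

Otherwise we have $\rho_2n$ live copies by time $\log n/\gamma'+O(1)\le\log n/\gamma$. Their parents are active, and each parent is shared by at most $K+1$ copies. We can take $\rho=\delta\rho_2/(K+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}(ii)]
Fix $\zeta>0$ and take $Y_0\ge2$ from Lemma~\ref{lem:grow}. By composing productions, we obtain a rule by which $\pi_0$ produces at least $Y_0+KC_0$ copies of $\pi_*$ with some probability $\theta>0$. Here $C_0$ is the constant of Lemma~\ref{lem:release}.

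When this rule succeeds, apply Lemma~\ref{lem:release} with the unrevealed vertices frozen. A vertex is involved in at most $K$ of the copies. We thus obtain a configuration $w'$, supported on the revealed vertices, in which at least $Y_0$ copies are live. It satisfies $F^a(w')\ge0$ without any source.

Choose $Z$ with $(1-\theta)^Z\le\zeta$. The generation sizes of the limiting tree tend to $0$ or to $\infty$. We can therefore choose $r$ such that generation $r+1$ has between $1$ and $Z-1$ vertices with probability at most $\zeta$. Reveal $B_r$. If it has no open half-edges, then the component of $o$ has at most $n^{o(1)}$ vertices, and whp it is not $\C_n$. If it has at least $Z$ open half-edges, apply the above rule to $Z$ of them. Outside an event of probability $2\zeta+o(1)$, either $o\notin\C_n$ or one of these applications succeeds.

In the latter case, extend $w'$ by zero to the whole multigraph and use it as $w^0$. It still satisfies $F^a(w^0)\ge0$. It is supported in $B_R$ as soon as $R$ exceeds a constant that depends only on $\zeta$ and the parameters. By Lemma~\ref{lem:lower} we have $u^R(t)\ge w(t)$ for all $t$. Since $w$ is nondecreasing in time, Lemma~\ref{lem:grow} bounds the probability in the theorem by $3\zeta+o(1)$.
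\end{proof}

\section{Small $d$ regime}\label{sec:small}

The two criteria below are the counterparts on $T$ of the invariant intervals and the step-like subsolutions in \cite{Keener,HJSS}.

\begin{lemma}\label{lem:small}
Pick $a\in(0,1)$ and $d>0$.
\begin{enumerate}[(i)]
\item If $d(1-y)+g(y;a)\le0$ for some $y\in(0,a)$, then $a_c(d)\le a$.
\item If there is $A\in(0,1)$ such that
\begin{equation}\label{eq:step}
d\big(A-(k_*+1)v\big)+g(v;a)>0\qquad\text{for all }v\in[0,A],
\end{equation}
then $a_c(d)\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) the constant $y$ is a supersolution on $T$ with source value $1$. By Lemma~\ref{lem:mass}, $M(t)$ is bounded by a constant, so $\alpha(a,d)=0$.

In case (ii), recall that $U^L$ is nonnegative and nondecreasing in time. By \eqref{eq:step} there is $t_0$ such that a vertex with at most $k_*$ children reaches the value $A$ no later than $t_0$ after its parent does. Consider the vertices that, together with all their ancestors, have at most $k_*$ children. Their expected number in generation $j$ is a positive constant times $(\sum_{i\le k_*}i\nu_i)^j$, and they all reach $A$ by time $(j+1)t_0$. Hence $\alpha(a,d)>0$.
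\end{proof}

\section{Large $d$ regime}\label{sec:large}

We write $\partial S$ for the set of edges leaving a vertex set $S$, and $\D(u)=\sum_{\{x,y\}}(u_x-u_y)^2$, where the sum runs over all edges.

Chen and Peres \cite[Cor.~1.3]{CP} proved that an infinite supercritical Galton--Watson tree almost surely satisfies
\begin{equation}\label{eq:anchored}
\liminf_{|S|\to\infty}|\partial S|/|S|>0,
\end{equation}
where $S$ ranges over the finite connected sets that contain the root. The property that the tree is finite or that this limit is at least $\iota$ is inherited by the subtrees of the children of the root. By the zero-one law for inherited properties \cite[Prop.~5.6]{LP}, it holds almost surely for some deterministic $\iota>0$.

\begin{lemma}\label{lem:large}
Pick $a\in(0,1)$. For all sufficiently large $d$ we have $\sup_tM(t)<\infty$ almost surely.
\end{lemma}

\begin{proof}
The limit $V=\lim_{t\to\infty}U^L(t)$ is the least nonnegative stationary supersolution of the truncated problem. Put $S_s=\{x\in T:V_x>s\}$. For $0<s\le a$, this set is empty or it is connected and contains the root. Indeed, on a component that misses the root we could replace $V$ by $s$. Since $g(s;a)\le0$, this would give a smaller supersolution.

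Let $\Gamma(v)=\int_0^vg(y;a)\,dy$. The energy $\frac d2\D(u)-\sum_x\Gamma(u_x)$, with the source edge included in $\D$, decreases along $U^L$ and starts at $d/2$. The function $\Gamma$ is nonpositive on $[0,a]$ and strictly negative on $[a/2,a]$. Therefore
\begin{equation}\label{eq:energy}
d\,\D(V)+|S_{a/2}|\le C(d+|S_a|).
\end{equation}
In this proof the constants $C$ and $C'$ depend only on $g$ and $a$.

Suppose that $|S_a|\ge d\ge1$. An edge that belongs to $\partial S_s$ for some $s\in[3a/4,a]$ either lies inside $S_{a/2}$, or carries a difference of at least $a/4$. There are fewer than $|S_{a/2}|$ edges of the first sort. The Cauchy--Schwarz inequality and \eqref{eq:energy} give
\[
\int_{3a/4}^a|\partial S_s|\,ds\le\sqrt{|S_{a/2}|\,\D(V)}+\frac4a\D(V)\le Cd^{-1/2}|S_a|.
\]
Hence some $S_s\supset S_a$ satisfies $|\partial S_s|\le C'd^{-1/2}|S_s|$. If $C'd^{-1/2}<\iota$, such sets almost surely have bounded size. Thus $|S_a|$ is bounded uniformly in $L$, and so is $|S_{a/2}|$ by \eqref{eq:energy}. We conclude with Lemma~\ref{lem:mass}.
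\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reversal}]
Fix any $a\in(0,1)$. For small $d$, Lemma~\ref{lem:small}(i) with $y=a/2$ gives $a_c(d)\le a$. For large $d$ the same bound follows from Lemma~\ref{lem:large} and Theorem~\ref{thm:tree}(ii). This proves the two limits.

By (Hg) and (Hg1) we have $g(\cdot;0)>0$ on $(0,1)$. Hence \eqref{eq:step} holds with $a=0$ and $A=1/2$ whenever
\[
0<d<d_0:=\frac2{k_*}\min\Big\{g(v;0):\frac1{2(k_*+1)}\le v\le\frac12\Big\}.
\]
By continuity it also holds for small $a>0$, uniformly for $d$ in compact subsets of $(0,d_0)$. Lemma~\ref{lem:small}(ii) completes the proof.
\end{proof}

For the retreat we need to know that the giant component cannot be split by deleting few edges. For Erd\H os--R\'enyi graphs this is due to Luczak and McDiarmid \cite{LM}. We derive it in the form that we need.

\begin{lemma}\label{lem:poincare}
For each $\xi>0$ there is $C_\xi$ such that whp every $u:\C_n\to[0,1]$ satisfies
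\[
\big\langle|u-\langle u\rangle|\big\rangle\le\xi+C_\xi\D(u)/|\C_n| .
\]
\end{lemma}

\begin{proof}
We use \cite[Thm.~2]{BR}, which provides $\varrho>0$ with the following property. For each $\xi'>0$ there is $\sigma>0$ such that, if $n$ is large and the numbers $n_j$ of vertices of degree $j$ satisfy $\sum_jj|n_j/n-p_j|<\sigma$, then with probability at least $1-2e^{-\sigma n}$ the largest component of the configuration model has size within $\xi'n$ of $\varrho n$ and the second largest has size below $\xi'n$. We take $\xi'<\varrho/2$.

Fix a set of at most $2\omega n$ half-edges, and condition on their being paired among themselves. The remaining half-edges form a configuration model. Its degree sequence satisfies the above condition if $\omega$ is small, since any $2\omega n$ vertices have total degree $O(\sqrt\omega\,n)$. For small $\omega$ there are at most $e^{\sigma n/2}$ such sets. Hence whp the deletion of any $\omega n$ edges leaves a component with at least $(\varrho-\xi')n$ vertices, which necessarily lies in $\C_n$. It follows that
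\[
\min\{|S|,|\C_n\setminus S|\}\le2\xi'n+|\partial S|/\omega\qquad\text{for all }S\subset\C_n.
\]
Integrate this inequality over the level sets of $u$. With $\hat u$ denoting a median of $u$, we obtain
\[
\sum_{x\in\C_n}|u_x-\hat u|\le2\xi'n+\omega^{-1}\sum_{\{x,y\}}|u_x-u_y|\le3\xi'n+C\D(u).
\]
Replacing the median by the mean costs a factor of at most two. It remains to choose $\xi'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retreat}]
Put $2\xi=\min_{[\zeta,a-\zeta]}(-g(\cdot;a))>0$. Since $g$ is Lipschitz, Lemma~\ref{lem:poincare} shows that whp
\begin{equation}\label{eq:meanfield}
\langle g(u;a)\rangle\le-\xi+C\D(u)/|\C_n|\qquad\text{whenever }\langle u\rangle\in[\zeta,a-\zeta].
\end{equation}
Here and below, $C$ does not depend on $d$ or $n$.

Let $u:\C_n\to[0,1]$ satisfy $F^a(u)\ge0$. Summation gives $\langle g(u;a)\rangle\ge0$, and testing with $u$ gives $d\,\D(u)\le C|\C_n|$. For large $d$, inequality \eqref{eq:meanfield} therefore excludes $\langle u\rangle\in[\zeta,a-\zeta]$.

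Call such a subsolution \emph{low} if $\langle u\rangle<\zeta$. The maximum of two low subsolutions is a subsolution with mean below $2\zeta<a-\zeta$, so it is again low. Hence the pointwise supremum $U^*$ of all low subsolutions satisfies $\langle U^*\rangle\le\zeta$.

Now let $u$ be a solution with $\langle u(0)\rangle\le a-2\zeta$. Suppose that its mean rises from $a-2\zeta$ to $a-\zeta$ during a time interval of length $t_1$, staying between these two values. The identity
\[
\frac12\frac{d}{dt}\sum_xu_x^2=-d\,\D(u)+\sum_xu_xg(u_x;a)
\]
shows that the integral of $\D(u)/|\C_n|$ over this interval is at most $C(1+t_1)/d$. The mean has derivative $\langle g(u;a)\rangle$. Thus \eqref{eq:meanfield} gives $\zeta\le-\xi t_1+C(1+t_1)/d$, which is impossible for large $d$.

The mean therefore stays below $a-\zeta$. Since \eqref{eq:main} is a gradient flow, every limit point of $u(t)$ is an equilibrium. Each of these equilibria is low, and hence lies below $U^*$.
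\end{proof}

\section{Regular graphs}\label{sec:regular}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We use Lemma~\ref{lem:shift} for pairs $b<a$ and $a<a'$, always with $2\eps<\min\{a,1-a\}$. The shifts $\xi_0$ below are large integers.

\emph{The exponent.} Here $T$ is the $k$-ary tree, and we put $|*|=-1$. Write $c_b^+=\max\{c_b,0\}$. The function $\Psi_b(|x|-c_b^+t-\xi_0)+\eps$ is a supersolution that exceeds $1$ at the source. For $c_b<0$ this uses $\Psi_b'\le0$. Thus $U\le2\eps$ beyond generation $c_b^+t+O(1)$, and Lemma~\ref{lem:mass} gives $M(t)\le Ck^{c_b^+t}$.

If $c_{a'}>0$, then $\Psi_{a'}(|x|-c_{a'}t+\xi_0)-\eps$ is a subsolution that is negative at $t=0$. It gives $M(t)\ge C^{-1}k^{c_{a'}t}$ for large $t$. Letting $b\uparrow a$ and $a'\downarrow a$ proves the formula for $\alpha$. In particular, $\alpha$ is continuous in $a$.

\emph{Claims (i) and (ii).} Now let $|x|$ be the distance to $o$ in $G_n$. Pick $a'>a$ with $c_{a'}\ge0$, and put
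\[
\underline u_x(t)=\Psi_{a'}(|x|-c_{a'}t-\xi_0)-\eps .
\]
A vertex $x\ne o$ in the component of $o$ has a neighbor at distance $|x|-1$, and its other $k$ neighbors are at distance at most $|x|+1$. Hence $\underline u$ is a subsolution at $x$. At $o$ there is a defect of at most $d(1-\Psi_{a'}(1-\xi_0))$, which is smaller than the margin $\mu$ for large $\xi_0$. For large $R$ we have $\underline u(0)\le u^R(0)$, and therefore $\underline u\le u^R$.

This gives $u^R_o(t)>a$ for all $t$. In case (ii) we also have $a>a_c(d)$, so Theorem~\ref{thm:graph}(i) applies.

In case (i), recall that $G_n$ whp has diameter $(1+o(1))\log n/\log k$ \cite{BF}. Hence $\min_xu^R_x>a$ by time $(1+o(1))\log n/(c_{a'}\log k)$. Comparison with spatially constant solutions then gives $u^R\to1$. Taking $a'$ close to $a$ yields the upper bound on the time. The lower bound follows from Theorem~\ref{thm:graph}(iii).

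\emph{Claim (iii).} Pick $b<a$ with $c_b<0$, and put
\[
\bar u_x(t)=\Psi_b\big(\min\{|x|,R'\}-c_bt-\xi_0\big)+\eps .
\]
Choose $\xi_0$ so that $\Psi_b(R-\xi_0)+\eps\ge1$. Then choose $R'>R$ with $2d(k+1)\Psi_b(R'-1-\xi_0)\le\mu$. Whp the ball $B_{R'}$ is a tree, and then $\bar u$ is a supersolution for $|x|<R'$. For $|x|\ge R'$, the diffusion terms differ from those in the wave equation by at most $\mu$, so $\bar u$ is a supersolution there as well. Since $\bar u\to\eps$ uniformly, $u^R$ eventually lies below $2\eps<a$ everywhere. It then converges to zero.
\end{proof}

\section{Cubic nonlinearity}\label{sec:cubic}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
We write $k=k_*$ and take $d$ small. For the upper bound, put $a=2\sqrt d-kd$. Let $S$ consist of the vertices that, together with all their ancestors, have fewer than $k$ children. This set is almost surely finite, because $\sum_{j<k}j\nu_j\le1$ and $\nu_k>0$.

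Put $\bar u=1$ on $S\cup\{*\}$. Put $\bar u=\sqrt d$ at the vertices outside this set whose parent lies in it, and $\bar u=d$ elsewhere. On $S$ we have $F^a(\bar u)\le0$. A vertex with value $\sqrt d$ has at least $k$ children, so
\[
F^a_x(\bar u)\le d(1-\sqrt d)-kd(\sqrt d-d)+g(\sqrt d;a)=\sqrt d\,(1-\sqrt d)\big(2\sqrt d-kd-a\big)=0 .
\]
At the remaining vertices,
\[
F^a_x(\bar u)\le d\big(\sqrt d-d-(1-d)(a-d)\big)\le0 .
\]
Hence $U\le\sqrt d<a$ outside $S$, and $\sup_tM(t)<\infty$ almost surely by Lemma~\ref{lem:mass}. Theorem~\ref{thm:tree}(ii) gives $a_c(d)\le2\sqrt d-kd$.

For the lower bound, we use \eqref{eq:step} with $A=1-2kd$. It holds at $v=0$. After division by $v(1-v)$, the condition for $0<v\le A$ reads
\[
a<v-\frac{kd}{1-v}+\frac dv\Big(1-\frac{2kd}{1-v}\Big).
\]
The last term is nonnegative. On $[d^{1/4},A]$ the function $v-kd/(1-v)$ is concave and exceeds $2\sqrt d$ at both endpoints. On $(0,d^{1/4}]$ the right-hand side is at least
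\[
2\sqrt{d(1-4kd)}-\frac{kd}{1-d^{1/4}}=2\sqrt d-kd+o(d).
\]
Lemma~\ref{lem:small}(ii) completes the proof.
\end{proof}

\end{document}
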